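\documentclass[british,a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\dgr}{d_{\mathrm{gr}}}
\newcommand{\pgr}{p_{\mathrm{unif}}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eqloi}{\overset{(d)}{=}}
\newcommand{\cvloi}{\xrightarrow[n\to\infty]{(d)}}

\title{A short proof of the scaling limits of random maps\\ with a prescribed degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

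\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Marzouk's theorems on uniform bipartite planar maps with prescribed face degrees. Once rescaled, these maps are always tight, with nontrivial limits; they converge to the Brownian sphere or a Brownian disk exactly when no inner face is macroscopic; and they converge to the Brownian tree when the boundary dominates. We code a map by a labelled noncrossing partition. Tightness of the labels follows from the invariance of the partition under rotation and reflection, and their limit is identified by shuffling the children in the associated tree. Macroscopic faces are detected by an exact formula for a second moment of the distances. The proof uses no estimate on heights in trees and nothing about the topology of the limits.
\end{abstract}

\section{Introduction}

Le~Gall~\cite{LG13} and Miermont~\cite{Mie13} proved that large random quadrangulations converge to the Brownian sphere, and Bettinelli \& Miermont~\cite{BM17} obtained the Brownian disks from quadrangulations with a boundary. Marzouk~\cite{Mar22}, extending his earlier work~\cite{Mar18}, determined exactly which sequences of even face degrees lead to the same limits. The purpose of this paper is to give a simpler proof of his result, in full generality.

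\subsection{Model and main results}

All maps are planar, rooted and bipartite. The face on the right of the root edge is the boundary, and the other ones are inner faces. For each $n\ge1$, fix an integer $\varrho_n\ge1$ and nonnegative integers $(d_n(k))_{k\ge1}$ with sum $n$ and with $d_n(1)<n$. Let $M_n$ be uniformly distributed on the maps whose boundary has degree $2\varrho_n$ and which have $d_n(k)$ inner faces of degree $2k$ for each $k$. Put
\[\sigma_n^2=\sum_{k\ge1}k(k-1)d_n(k)\qquad\text{and}\qquad\Delta_n=\max\{k:d_n(k)>0\}\ge2.\]
The vertex set $V(M_n)$ carries the graph distance $\dgr$ and the uniform probability $\pgr$. Metric measured spaces always converge in the Gromov--Hausdorff--Prokhorov (GHP) sense. The following are Theorems~1, 2 and~3 of~\cite{Mar22}.

\begin{thm}\label{thm:tight}
Whatever $(\varrho_n)_n$ and $(d_n)_n$, every subsequence of
\[\big(V(M_n),(\sigma_n+\varrho_n)^{-1/2}\dgr,\pgr\big)_{n\ge1}\]
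has a further subsequence which converges in distribution, and the limit almost surely has a nonzero diameter.
\end{thm}

Let $\mathscr M^0$ be the Brownian sphere and, for $\varrho>0$, let $\mathscr M^\varrho$ be the Brownian disk with perimeter $\varrho$ and unit area. Their definition is recalled in Section~\ref{sec:disk}.

\begin{thm}\label{thm:disk}
Suppose that $\varrho_n/\sigma_n\to\varrho\in[0,\infty)$. Then
\[\Big(V(M_n),\Big(\frac{3}{2\sigma_n}\Big)^{1/2}\dgr,\pgr\Big)\cvloi\mathscr M^\varrho\]
if and only if $\Delta_n/\sigma_n\to0$.
\end{thm}

\begin{thm}\label{thm:crt}
Suppose that $\varrho_n/\sigma_n\to\infty$. Then $(V(M_n),(2\varrho_n)^{-1/2}\dgr,\pgr)$ converges in distribution to the Brownian tree coded by the standard Brownian excursion.
\end{thm}

The paper~\cite{Mar22} also contains results on heights in random trees and applications to Boltzmann maps, which we do not discuss.

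\subsection{Strategy of the proof and further discussion}

A map is coded by a labelled tree, and most of the work lies in the study of the label process. In~\cite{Mar22} this study rests on a spinal decomposition along the ancestral lines of several random vertices. That decomposition gives tail bounds and a limit theorem for their heights, a bound on the proportion of first children along every branch, and a law of large numbers for the variance of the labels. The later treatment by looptrees~\cite{Mar22b}, which also allows large faces, identifies the limits through the same decomposition. A different approach to the continuum objects, by stick breaking, is developed by Blanc-Renaudie~\cite{BR22}. We replace these steps, as well as the topological argument given in~\cite{Mar22} for the `only if' part of Theorem~\ref{thm:disk}, by three observations.

\begin{enumerate}
\item The label increments are grouped by faces into the blocks of a noncrossing partition. Over an interval of time, only the blocks that stick out of the interval contribute. Those that stick out on the left are counted by the {\L}ukasiewicz path, and a reflection of the partition exchanges left and right exactly. Tightness thus reduces to one moment bound for sampling without replacement.

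\item An ancestor with $k$ children, whose $a$'th child leads to a given vertex, adds $2a(k-a)/(k+1)$ to the variance of the label of this vertex, and $k-a$ to the {\L}ukasiewicz path. Given the unordered tree, the ranks $a$ are independent and uniform, and these two quantities have means $(k-1)/3$ and $(k-1)/2$. The ratio is $2/3$ \emph{for every $k$}. So the variance is close to $2/3$ times the {\L}ukasiewicz path, and we never need to know how many ancestors there are, or how their degrees are distributed.

\item The mean square of a label difference is given by an exact one-dimensional integral (Proposition~\ref{prop:exact}). In the limit it depends only on the law of the metric measured space, and a macroscopic face makes it strictly smaller than its Brownian value.
\end{enumerate}

Several ingredients come from earlier work. The passage from labels to maps in Sections~\ref{sec:subseq} and~\ref{sec:disk} is Le~Gall's method~\cite{LG07,LG13}, as adapted in~\cite{BM17,Mar22}. The removal of faces of degree~$2$, the use of the {\L}ukasiewicz path to bound label increments, and the conditional central limit theorem all follow~\cite{Mar22}. A mirror symmetry is used there for forests, where it requires the correction for first children mentioned above; for looptrees, re-rooting and mirror symmetries appear in~\cite{CK14,KM24}. Shuffling children is the basic tool of Addario-Berry \& Albenque~\cite{ABA21}, who use it to centre the labels. The martingale behind Lemma~\ref{lem:bridge} is used in~\cite{AB12,Mar22}. The proof of Proposition~\ref{prop:exact} counts single ancestral lines, as do Broutin \& Marckert~\cite{BM14}, and the product that appears there is a relative of the birthday probabilities of Camarri \& Pitman~\cite{CP00}. We have not found this formula, or the direct comparison in the second observation, in the literature.

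Like~\cite{Mar22}, we do not reprove the uniqueness of the Brownian sphere and disks. It enters only through the identity~\eqref{eq:reroot}, which concerns the limit spaces alone. The other quoted results are classical and are stated where they are used. No result of~\cite{Mar18,Mar22,Mar22b} is assumed.

\subsection{Organisation of the paper}

Section~\ref{sec:coding} sets up the coding and states three results on the labels. Section~\ref{sec:maps} derives the theorems above from them. The {\L}ukasiewicz path is studied in Section~\ref{sec:luka}, and the results on the labels are proved in Section~\ref{sec:labels}. The letter $C$ denotes a universal constant which may change from line to line.

\section{Planar maps as labelled partitions}\label{sec:coding}

\subsection{The key bijection}

Collapsing each inner face of degree $2$ to a single edge changes neither the metric measured space nor $\varrho_n,\sigma_n,\Delta_n$. It also preserves uniformity, since a collapsed map with $N$ edges has $\binom{N+d_n(1)-1}{d_n(1)}$ preimages. We therefore assume that there is no such face. Write $k_0=\varrho_n$, let $k_1,\dots,k_r\ge2$ be the half-degrees of the inner faces, and put
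\[N=k_0+\dots+k_r\qquad\text{and}\qquad\tau_n=\sigma_n+\varrho_n.\]
The dependence on $n$ is often left implicit. The map has $N$ edges and $N-r+1$ vertices, and
\begin{equation}\label{eq:sizes}
\tau_n\le N\le\sigma_n^2+\varrho_n\le\tau_n^2-1,\qquad N-r\ge N/2,\qquad\Delta_n\le\sigma_n+1.
\end{equation}

A partition of $[N]=\{1,\dots,N\}$ is \emph{noncrossing} if there are no $x<y<x'<y'$ with $x,x'$ in one block and $y,y'$ in another. A \emph{labelled partition} is a pair $(\pi,\xi)$, where $\pi=(b_0,\dots,b_r)$ is a noncrossing partition of $[N]$ with $\#b_f=k_f$ for each $f$, and where $\xi\in\Z_{\ge-1}^N$ sums to zero over each block. It is \emph{anchored} if $1\in b_0$. Its \emph{label process} is
\[L(j)=\xi_1+\dots+\xi_j\qquad(0\le j\le N),\]
which we interpolate linearly and extend with period $N$. For a continuous function $g$ on an interval $[0,a]$ and $s\le t$, set
\[D_g(s,t)=D_g(t,s)=g(s)+g(t)-2\max\Big\{\min_{[s,t]}g,\ \min_{[0,s]\cup[t,a]}g\Big\}.\]

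\begin{prop}[Bouttier, Di Francesco \& Guitter~\cite{BDG04}]\label{prop:BDG}
Let $x_\star$ be a uniform vertex of $M_n$. There exist a uniform anchored labelled partition $(\pi,\xi)$ and a list $v_0,v_1,\dots,v_N=v_0$, with repetitions, of all the vertices other than $x_\star$, such that for $0\le i<j\le N$:
\begin{enumerate}
\item[(i)] $v_i=v_j$ if and only if the integer interval $(i,j]$ is a union of blocks;
\item[(ii)] $\dgr(x_\star,v_j)=L(j)-\min L+1$;
\item[(iii)] $\dgr(v_i,v_j)\le D_L(i,j)+2$.
\end{enumerate}
\end{prop}

Here is the dictionary with the usual statement. Exactly $\varrho_n$ of the oriented edges that have the boundary on their right point towards $x_\star$. Re-rooting at one of them at random gives a uniform pointed map whose root edge points towards $x_\star$. By~\cite[Section~2]{BDG04}, these maps are in bijection with labelled mobiles. A mobile is a bicoloured plane tree with $N$ edges, whose white vertices are those of the map other than $x_\star$, and which has a black vertex of degree $k_f$ for each face $f$. Follow its contour, starting along the root edge towards the black vertex of the boundary, and let $v_0,\dots,v_N$ be the white vertices met. The $j$'th passage through a black vertex leads from $v_{j-1}$ to $v_j$. Let $\xi_j$ be the change of label, and put $j$ in $b_f$ if this black vertex is that of $f$. This is the classical bijection between bicoloured plane trees and noncrossing partitions, and it gives~(i). The conditions on $\xi$ are those that define a labelled mobile, and~(ii) is the meaning of the labels. The edges of the map join each $v_j$ to the next term of the cyclic list whose label is smaller by one, or to $x_\star$ if there is none. Following these edges from $v_i$ and from $v_j$ until the two chains merge gives~(iii), as in~\cite[Lemma~3.1]{LG07}.

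We shall also use a version without the anchor. Let $I$ be uniform on $[N]$ and independent of $(\pi,\xi)$, and let $(\pi',\xi')$ be its image under the rotation $x\mapsto x-I$ modulo $N$. Its label process is
\begin{equation}\label{eq:rotate}
L'(j)=L(I+j)-L(I).
\end{equation}
Each labelled partition arises from exactly $k_0$ pairs made of an anchored one and a rotation, so $(\pi',\xi')$ is uniform on all labelled partitions. In particular $L'$ has stationary increments. Moreover $\pi'$ is uniform, so its law is invariant under the reflection $x\mapsto N+1-x$.

\subsection{Trees and discrete paths}

A noncrossing partition defines a tree on $\{0,\dots,N\}$, in which the block $b_f$ is the ordered set of children of the vertex $p_f=\min b_f-1$. This is a bijection onto the plane trees with $N$ edges, numbered in depth-first order~\cite{DZ86}; in the present context it gives the tree of Janson \& Stef\'ansson~\cite{JS15}. The tree $T'$ of $\pi'$ is therefore a uniform plane tree whose internal vertices $p_0,\dots,p_r$ have $k_0,\dots,k_r$ children. The tree $T$ of $\pi$ is such a tree conditioned to have root $p_0$. Both have $N-r$ leaves.

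For $0\le j\le N$, let $S(j)$ be the set of all $x>j$ whose block meets $[1,j]$. Put $W(j)=\#S(j)$ and $W(N+1)=-1$. Then $W(j+1)-W(j)$ is the number of children of $j$ minus one, so $W$ is the \emph{{\L}ukasiewicz path} of the tree. We write $W'$ for that of $T'$.

\begin{lem}\label{lem:coding}
The following hold for any noncrossing partition and $0\le i\le j\le N$.
\begin{enumerate}
\item[(a)] $\min_{[i,j]}W=\#(S(i)\cap S(j))$.
\item[(b)] If $W(i)=W(j)=\min_{[i,j]}W$, then $(i,j]$ is a union of blocks.
\item[(c)] The vertex $j$ is a leaf if and only if no interval $(j,j']$ with $j<j'\le N$ is a union of blocks.
\end{enumerate}
\end{lem}

\begin{proof}
The set $S(i)\cap S(j)$ consists of the $x>j$ whose block meets $[1,i]$, so it is contained in $S(m)$ for all $m\in[i,j]$. Take for $m$ the largest element of $S(i)\cap(i,j]$, or $m=i$ if there is none. The block of any $x\in S(m)$ meets $[1,i]$, since otherwise it would cross that of $m$. Hence $S(m)\subset S(i)\cap S(j)$ by the choice of $m$, which proves~(a). Under the assumption of~(b) we get $S(i)=S(j)$. Thus no block that meets $(i,j]$ starts before this interval or ends after it. Finally, $j$ has children if and only if $j+1=\min b$ for some block $b$. In this case $(j,\max b]$ is a union of blocks, and the converse in~(c) is clear.
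\end{proof}

By~(c) and Proposition~\ref{prop:BDG}(i), the leaves are the times of last visit. So, as $j$ ranges over the leaves of $T$, the $v_j$'s list each vertex other than $x_\star$ exactly once. The same holds for the $v_{I+j}$'s (indices modulo $N$) as $j$ ranges over the leaves of $T'$. For $t\in(0,1]$, let $\lambda(t)$ be the $\lceil(N-r)t\rceil$'th leaf of $T$, and put $\lambda(0)=\lambda(0+)$. The next lemma is proved in Section~\ref{sec:cvluka}.

\begin{lem}\label{lem:leaves}
If $N\to\infty$, then $\sup_t|\lambda(t)/N-t|\to0$ in probability.
\end{lem}

\subsection{Random labels}\label{sec:randomlabels}

Let $a_f(j)=\#(b_f\cap[1,j])$. By definition,
\begin{equation}\label{eq:sum}
L(j)=\sum_{f=0}^r\beta_f(a_f(j)),
\end{equation}
where $\beta_f$ is the sequence of partial sums of $\xi$ along $b_f$. The $\beta_f$'s are independent of one another and of $\pi$. Each is a uniform bridge from $0$ to $0$, of length $k_f$, with steps in $\Z_{\ge-1}$. The same description holds for $L'$.

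Such a bridge $\beta$, of length $k$, is a bridge of the centred random walk with step law $(2^{-i-2})_{i\ge-1}$. We use three standard facts about it. For $0\le a\le a'\le k$,
\begin{equation}\label{eq:beta}
\Cov(\beta(a),\beta(a'))=\frac{2a(k-a')}{k+1},\qquad\|\beta(a)\|_8^2\le C\min(a,k-a),
\end{equation}
and $(2k)^{-1/2}\beta(k\,\cdot)$ converges in distribution, as $k\to\infty$, to a standard Brownian bridge $\bb$. See respectively~\cite[p.~1664]{MM07} (the covariance follows from the variance because the steps are exchangeable), \cite[Lemma~1]{LGM11} and~\cite[Lemma~10]{Bet10}.

\begin{thm}\label{thm:labeltight}
The processes $(\tau_n^{-1/2}L(Nt))_{t\in[0,1]}$ are tight for the uniform topology, and $\E[\max|L|^8]\le C\tau_n^4$.
\end{thm}

We next describe the limits. For $\varrho\in[0,\infty)$, put $\gamma=\varrho$ and let $X^\varrho$ be the Brownian first-passage bridge from $0$ to $-\varrho$ with duration $1$; for $\varrho=0$ this is the standard excursion. For $\varrho=\infty$, put $\gamma=1$ and $X^\infty_t=-t$. In all cases write $\underline X_t=\min_{[0,t]}X^\varrho$. Given $X^\varrho$, let $\widetilde Z$ be the continuous centred Gaussian process with covariance
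\[\min_{u\in[s,t]}(X^\varrho_u-\underline X_u)=\min_{[s,t]}X^\varrho-\min_{[0,t]}X^\varrho\qquad(s\le t).\]
Let $\bb^\gamma$ be an independent Brownian bridge from $0$ to $0$ with duration $\gamma$, null if $\gamma=0$, and set
\[Z^\varrho_t=\widetilde Z_t+\sqrt3\,\bb^\gamma(-\underline X_t).\]
In particular $Z^\infty=\sqrt3\,\bb$.

We say that $(\mathrm H_\varrho)$ holds if $\varrho_n/\sigma_n\to\varrho\in[0,\infty]$ and, when $\varrho<\infty$, also $\Delta_n/\sigma_n\to0$. We then put $c_n=\sigma_n$ if $\varrho<\infty$, and $c_n=\varrho_n$ otherwise. In both cases $c_n\to\infty$, the ratio $\tau_n/c_n$ is bounded, $\Delta_n=o(c_n)$, and $\varrho_n/c_n\to\gamma$. Interpolating $W$ linearly, define for $t\in[0,1]$
\begin{equation}\label{eq:rescaled}
X_{(n)}(t)=\frac{W(1+Nt)-W(1)}{c_n},\qquad L_{(n)}(t)=\varepsilon_nL(Nt),\qquad\text{where}\quad\varepsilon_n=\Big(\frac3{2c_n}\Big)^{1/2}.
\end{equation}

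\begin{thm}\label{thm:labelcv}
Under $(\mathrm H_\varrho)$, the pair $(X_{(n)},L_{(n)})$ converges in distribution to $(X^\varrho,Z^\varrho)$ for the uniform topology.
\end{thm}

The last result holds for every $n$. For $t\in[0,1)$, let
\[F_n(t)=\prod_{f=0}^r\big(1+(k_f-1)t\big)(1-t)^{k_f-1}\qquad\text{and}\qquad\psi_n(t)=\sum_{f=0}^r\frac{k_f(k_f-1)}{1+(k_f-1)t}.\]
Taking the logarithmic derivative gives
\begin{equation}\label{eq:logF}
F_n(t)=\exp\Big(-\int_0^t\frac{s}{1-s}\,\psi_n(s)\dd s\Big).
\end{equation}

\begin{prop}\label{prop:exact}
Let $I$ be uniform on $[N]$ and let $U$ be uniform on $[0,1]$, independent of each other and of $(\pi,\xi)$. Then
\[\E\big[(L(\lambda(U))-L(I))^2\big]=\frac13\int_0^1\frac{1-F_n(t)}{t^2}\dd t.\]
\end{prop}

\section{Convergence of random maps}\label{sec:maps}

In this section $U_0,U_1,U_2$ are uniform on $[0,1]$ and independent of each other and of everything else. Recall that two metric measured spaces are GHP-close as soon as there is a correspondence between them with small distortion which carries a coupling of the two measures~\cite[Proposition~6]{Mie09}.

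\subsection{Subsequential limits}\label{sec:subseq}

Here $c_n\to\infty$ is any sequence such that $\tau_n/c_n$ is bounded away from $0$ and $\infty$, and $\varepsilon_n$ and $L_{(n)}$ are defined by~\eqref{eq:rescaled}. Set $d_{(n)}(i/N,j/N)=\varepsilon_n\dgr(v_i,v_j)$, and extend $d_{(n)}$ to $[0,1]^2$ by bilinear interpolation.

\begin{prop}\label{prop:subseq}
The pairs $(L_{(n)},d_{(n)})$ are tight. If they converge in distribution to $(Z,d_\infty)$ along a subsequence, then $d_\infty$ is a continuous pseudo-distance with $|Z_s-Z_t|\le d_\infty(s,t)\le D_Z(s,t)$. Along this subsequence, $(V(M_n),\varepsilon_n\dgr,\pgr)$ converges in distribution to $M_\infty=[0,1]/\{d_\infty=0\}$, equipped with $d_\infty$ and the image of the Lebesgue measure. Moreover
\begin{equation}\label{eq:threepoints}
\big(d_\infty(U_0,U_1),\,d_\infty(U_0,U_2)\big)\eqloi\big(Z_{U_1}-\min Z,\,Z_{U_2}-\min Z\big).
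\end{equation}
\end{prop}

\begin{proof}
By the triangle inequality and Proposition~\ref{prop:BDG}(iii),
\[|\dgr(v_i,v_j)-\dgr(v_{i'},v_{j'})|\le D_L(i,i')+D_L(j,j')+4.\]
Tightness of $d_{(n)}$ thus follows from Theorem~\ref{thm:labeltight}. The two bounds on $d_\infty$ are the limits of those given by (ii) and (iii) in that proposition.

By Skorokhod's representation theorem, we may assume that $(L_{(n)},d_{(n)},\lambda/N)$ converges almost surely; the limit of $\lambda/N$ is the identity by Lemma~\ref{lem:leaves}. Pair $v_{\lambda(t)}$ with the class of $t$, for each $t\in[0,1]$. This is a correspondence between $V(M_n)\setminus\{x_\star\}$ and $M_\infty$ whose distortion tends to $0$, and taking $t$ uniform couples the two measures. Restoring the single vertex $x_\star$ has a vanishing effect, so the spaces converge.

Let $y_m=v_{\lambda(U_m)}$. Given the map, the laws of $(x_\star,y_1,y_2)$ and $(y_0,y_1,y_2)$ are both within $C/N$, in total variation, of that of three independent uniform vertices. Compare the distances from the first point to the other two, use Proposition~\ref{prop:BDG}(ii), and let $n\to\infty$ to obtain~\eqref{eq:threepoints}.
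\end{proof}

\subsection{Convergence towards a Brownian disk or tree}\label{sec:disk}

For $\varrho<\infty$, let $\mathscr D^\varrho$ be the largest pseudo-distance on $[0,1]$ which is bounded above by $D_{Z^\varrho}$ and which vanishes at every pair $s<t$ such that $X^\varrho_s=X^\varrho_t=\min_{[s,t]}X^\varrho$. By definition, $\mathscr M^\varrho$ is the quotient $[0,1]/\{\mathscr D^\varrho=0\}$, with the distance $\mathscr D^\varrho$ and the image of the Lebesgue measure.

For $\varrho=\infty$, let $\mathscr D^\infty=D_{Z^\infty}=\sqrt3\,D_\bb$. The bridge $\bb$, rotated at its minimum, is a standard excursion~\cite{Ver79}, and this rotation turns $D_\bb$ into the tree pseudo-distance of the excursion. So the quotient $\mathscr M^\infty$ is the Brownian tree with distances multiplied by $\sqrt3$.

In all cases $\mathscr D^\varrho$ is continuous, and
\begin{equation}\label{eq:reroot}
\mathscr D^\varrho(U_0,U_1)\eqloi Z^\varrho_{U_1}-\min Z^\varrho.
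\end{equation}
This is~\cite[Corollary~7.3]{LG13} for $\varrho=0$, it is~\cite[Lemma~17 and Corollary~21]{BM17} for $0<\varrho<\infty$, and it is the invariance of the Brownian tree under uniform re-rooting~\cite{Ald91} for $\varrho=\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:crt} and of the `if' part of Theorem~\ref{thm:disk}]
Both claims say that, under $(\mathrm H_\varrho)$, the space $(V(M_n),\varepsilon_n\dgr,\pgr)$ converges to $\mathscr M^\varrho$. By Theorem~\ref{thm:labelcv} and Proposition~\ref{prop:subseq}, we may assume that $(X_{(n)},L_{(n)},d_{(n)})\to(X^\varrho,Z^\varrho,d_\infty)$ almost surely along a subsequence, and we must show that $d_\infty=\mathscr D^\varrho$.

We first prove that $d_\infty\le\mathscr D^\varrho$. For $\varrho=\infty$ this is part of Proposition~\ref{prop:subseq}. For $\varrho<\infty$, we have to check that $d_\infty(s,t)=0$ whenever $X^\varrho_s=X^\varrho_t=\min_{[s,t]}X^\varrho$. The local minima of $X^\varrho$ in $(0,1)$ are distinct, so after cutting $[s,t]$ at one point if necessary, we may suppose that $X^\varrho>X^\varrho_s$ on $(s,t)$. Fix a small $\eta>0$ and a level $y$ strictly between $X^\varrho_s$ and $\min_{[s+\eta,t-\eta]}X^\varrho$. Let $i$ be the last integer before $N(s+\eta)$ with $X_{(n)}(i/N)\le y$, and let $j$ be the first integer after $i$ with $X_{(n)}(j/N)\le X_{(n)}(i/N)$. Then $X_{(n)}(i/N)\to y$, and for $n$ large we have $i/N\in[s,s+\eta]$ and $j/N\in[t-\eta,t]$. Since $W$ only decreases by unit steps, $W(i+1)=W(j+1)=\min_{[i+1,j+1]}W$. Hence $v_{i+1}=v_{j+1}$ by Lemma~\ref{lem:coding}(b). Letting $n\to\infty$ and then $\eta\to0$ gives $d_\infty(s,t)=0$.

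Now $d_\infty(U_0,U_1)\le\mathscr D^\varrho(U_0,U_1)$, and the two sides have the same law by~\eqref{eq:threepoints} and~\eqref{eq:reroot}. They are therefore almost surely equal, and $d_\infty=\mathscr D^\varrho$ by continuity.
\end{proof}

\subsection{Macroscopic faces}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
If $\tau_n$ is bounded along a subsequence, then so is $N$ by~\eqref{eq:sizes}. There are then finitely many possible rescaled spaces, none of which is a point. Otherwise Proposition~\ref{prop:subseq}, with $c_n=3\tau_n/2$, provides a convergent subsequence. Extracting again, we may assume that $\max(\varrho_n,\Delta_n)/\tau_n$ has a limit $\delta$.

If $\delta=0$, then $(\mathrm H_0)$ holds and the limit is a multiple of $\mathscr M^0$, whose diameter is at least $\max Z^0-\min Z^0>0$. If $\delta>0$, pick a block $b_f$ with $k_f\sim\delta\tau_n$. The gaps between its consecutive elements are unions of blocks, so each value of $\beta_f$ is a difference of two values of $L$. The diameter of $M_n$ is thus at least $\max|\beta_f|$. Since $\tau_n^{-1/2}\max|\beta_f|$ converges in distribution to $\sqrt{2\delta}\max|\bb|$, the diameter of the limit is almost surely positive.
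\end{proof}

\begin{proof}[Proof of the `only if' part of Theorem~\ref{thm:disk}]
Assume that the rescaled maps converge to $\mathscr M^\varrho$. By~\eqref{eq:reroot}, the diameter of $\mathscr M^\varrho$ is an unbounded random variable, which forces $\sigma_n\to\infty$. Take $c_n=\sigma_n$, and pass to a subsequence as in Proposition~\ref{prop:subseq} along which also $\Delta_n/\sigma_n\to\delta\in[0,1]$. We must show that $\delta=0$.

Let $\Phi(\varrho)$ be the expectation of $(\mathscr D^\varrho(U_0,U_1)-\mathscr D^\varrho(U_0,U_2))^2$. This quantity is determined by the law of the metric measured space $\mathscr M^\varrho$, which is also that of $M_\infty$. So $\Phi(\varrho)=\E[(Z_{U_1}-Z_{U_2})^2]$ by~\eqref{eq:threepoints}. Lemma~\ref{lem:leaves}, the moment bound of Theorem~\ref{thm:labeltight} and Proposition~\ref{prop:exact} then give
\begin{equation}\label{eq:Phi}
\Phi(\varrho)=\lim_n\varepsilon_n^2\,\E\big[(L(\lambda(U))-L(I))^2\big]=\lim_n\frac12\int_0^{\sigma_n}\frac{1-F_n(u/\sigma_n)}{u^2}\dd u.
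\end{equation}
By~\eqref{eq:logF}, we have $0\le1-F_n(t)\le\psi_n(0)t^2\le\tau_n^2t^2$ for $t\le1/2$. The integrand is thus bounded by a constant times $\min(1,u^{-2})$, uniformly in $n$.

In $\psi_n$, keep the terms of the boundary and of one largest inner face, and bound the other denominators below by $1$. This gives, for $u\ge0$,
\[\limsup_n\frac{\psi_n(u/\sigma_n)}{\sigma_n^2}\le\frac{\varrho^2}{1+\varrho u}+\frac{\delta^2}{1+\delta u}+1-\delta^2.\]
When $\delta=0$ the right-hand side is the actual limit, because the denominators of all the inner faces lie between $1$ and $1+\Delta_nu/\sigma_n$. Integrating in~\eqref{eq:logF}, we obtain
\[\liminf_nF_n(u/\sigma_n)\ge G_\delta(u):=(1+\varrho u)\e^{-\varrho u-u^2/2}\cdot(1+\delta u)\e^{-\delta u+\delta^2u^2/2},\]
with convergence to $G_0(u)$ when $\delta=0$. Hence
\begin{equation}\label{eq:Phibound}
\Phi(\varrho)\le\frac12\int_0^\infty\frac{1-G_\delta(u)}{u^2}\dd u,\qquad\text{with equality if }\delta=0.
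\end{equation}
The `if' part shows that all this applies, with $\delta=0$, to quadrangulations with $n$ inner faces and $\varrho_n=1+\lfloor\varrho\sqrt{2n}\rfloor$. Therefore $\Phi(\varrho)=\frac12\int_0^\infty(1-G_0(u))u^{-2}\dd u$. Since $\log(1+x)>x-x^2/2$ for $x>0$, we have $G_\delta>G_0$ on $(0,\infty)$ whenever $\delta>0$. So~\eqref{eq:Phibound} is only possible if $\delta=0$.
\end{proof}

\section{On the {\L}ukasiewicz path}\label{sec:luka}

We use the cycle lemma in the following form~\cite[Chapter~6]{Pit06}. Take $\ell$ integers, all at least $-1$, with sum $-\kappa\le-1$. Let $B$ be the path that makes these steps in a uniformly random order, and let $B^+$ be this path conditioned to first reach $-\kappa$ at time $\ell$, an event of probability $\kappa/\ell$. Rotating the steps of $B^+$ at an independent uniform time gives a copy of $B$. Conversely, let $\nu$ be uniform on $\{0,\dots,\kappa-1\}$ and independent of $B$. Rotating the steps of $B$ at its first visit to $\min B+\nu$ gives a copy of $B^+$. Both $W'$ (with $\ell=N+1$ and $\kappa=1$) and $W(1+\cdot)-W(1)$ (with $\ell=N$ and $\kappa=\varrho_n$) are of the form $B^+$.

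\subsection{A moment bound for bridges}

\begin{lem}\label{lem:bridge}
Let $\ell\ge2$, let $y_1,\dots,y_\ell\ge-1$ be real numbers with sum $0$, and let $K\ge\max(\ell,\sum_iy_i^2)$. Let $\overline B$ be the path that makes these steps in a uniformly random order. Then, for $1\le m\le\ell$,
\[\Big\|\min_{0\le j\le m}\overline B(j)\Big\|_4\le C\sqrt{Km/\ell}\qquad\text{and}\qquad\Big\|\max_{0\le j\le\ell}|\overline B(j)|\Big\|_4\le C\sqrt K.\]
\end{lem}

\begin{proof}
Put $\theta=\sqrt{\ell/(Km)}\le1$. The mean of a convex function of a sum sampled without replacement is at most its mean when sampling with replacement~\cite[Theorem~4]{Hoe63}. Since $\e^{-x}\le1-x+x^2$ for $x\ge-1$, this gives
\[\E\big[\e^{-\theta\overline B(m)}\big]\le(1+\theta^2K/\ell)^m\le\e.\]
So the negative part $\overline B(m)^-$ has $L^4$ norm at most $C/\theta$. For $j\le m\le\ell/2$, the conditional mean of $\overline B(m)$ given the first $j$ steps is $\overline B(j)(\ell-m)/(\ell-j)$. Hence $\overline B(j)^-$ is at most twice the conditional mean of $\overline B(m)^-$, and Doob's inequality gives the first bound. For $m>\ell/2$, cut the interval into at most three pieces of length at most $\ell/2$. The second bound follows because $\overline B(\ell-\cdot)$ has the law of $-\overline B$.
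\end{proof}

\subsection{Convergence of the path}\label{sec:cvluka}

Rotating a sequence with sum zero at most doubles its largest absolute partial sum. By the cycle lemma, the second bound of Lemma~\ref{lem:bridge} thus applies to any centred function of the steps of $W(1+\cdot)$ that is bounded below by $-1$.

\begin{proof}[Proof of Lemma~\ref{lem:leaves}]
The leaves correspond to the steps equal to $-1$. Apply this remark to their indicators minus $(N-r)/N$, with $K=N$. The number of leaves in $[1,j]$ differs from $j(N-r)/N$ by $O(\sqrt N)$ in $L^4$, uniformly in $j$. We conclude since $N-r\ge N/2$.
\end{proof}

\begin{prop}\label{prop:luka}
We always have $\E[\max W]\le C\tau_n$. Under $(\mathrm H_\varrho)$, the process $X_{(n)}$ converges in distribution to $X^\varrho$.
\end{prop}

\begin{proof}
The $N$ steps of $W(1+\cdot)$ have sum $-\varrho_n$, and their squares have sum $\sigma_n^2+\varrho_n\ge N$. Centre them by adding $\varrho_n/N$, which lowers the sum of squares by $\varrho_n^2/N\le\varrho_n$. By the remark above,
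\[\E\Big[\max_{0\le j\le N}\big|W(1+j)-W(1)+j\varrho_n/N\big|\Big]\le C(\sigma_n^2+\varrho_n)^{1/2}.\]
As $W(1)=\varrho_n-1$, this proves the first claim, and also the second one when $\varrho=\infty$.

Let $\varrho<\infty$. Divided by $\sigma_n$, the centred steps have sum $0$, the sum of their squares tends to $1$, and their largest absolute value tends to $0$. These are the assumptions of~\cite[Theorem~24.1]{Bil68}, by which their partial sums in a random order converge to a standard Brownian bridge. So $\sigma_n^{-1}B(N\,\cdot)$ converges to a Brownian bridge $B^\varrho$ from $0$ to $-\varrho$, jointly with $\nu/\sigma_n$, whose limit $\nu_\infty$ is independent and uniform on $[0,\varrho]$. Let $h(y)$ be the first time at which $B^\varrho\le\min B^\varrho+y$. Rotating the increments of $B^\varrho$ at time $h(\nu_\infty)$ gives $X^\varrho$, by~\cite{Ver79} for $\varrho=0$ and by~\cite[Theorem~7]{BCP03} for $\varrho>0$.

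It remains to see that the rescaled discrete rotation time converges to $h(\nu_\infty)$, in a coupling where the above convergences are almost sure. For $\varrho=0$, this holds because $B^0$ attains its minimum only once. For $\varrho>0$, its limit points lie in $[h(\nu_\infty+\eta),h(\nu_\infty-\eta)]$ for every small $\eta>0$, and the monotone function $h$ is almost surely continuous at the independent point $\nu_\infty$.
\end{proof}

\section{On the label process}\label{sec:labels}

\subsection{Tightness of the label process}

\begin{proof}[Proof of Theorem~\ref{thm:labeltight}]
We work with $(\pi',\xi')$. Fix integers $1\le m\le N/2$ and $0\le i\le N-m$. Let $A_i^-$ be the number of elements of $(i,i+m]$ whose block meets $[1,i]$, and let $A_i^+$ be the number of those whose block meets $(i+m,N]$.

Given $\pi'$, the increment $L'(i+m)-L'(i)$ is a sum of independent centred variables $Y_f$, one for each block. A block contained in $(i,i+m]$ has $Y_f=0$. For any other block, \eqref{eq:beta} bounds $\|Y_f\|_8^2$ by $C$ times the number of its elements in the interval. The Marcinkiewicz--Zygmund inequality $\|\sum_fY_f\|_8^2\le C\sum_f\|Y_f\|_8^2$ and stationarity give
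\[\E\big[L'(m)^8\big]=\E\big[(L'(i+m)-L'(i))^8\big]\le C\,\E\big[(A_i^-)^4+(A_i^+)^4\big].\]
By reflection, $A_i^+$ has the law of $A^-_{N-m-i}$. By Lemma~\ref{lem:coding}(a), $A_i^-=W'(i)-\min_{[i,i+m]}W'$. Average over $i$, which takes at least $(N+1)/2$ values, and use the cycle lemma:
\[\E\big[L'(m)^8\big]\le\frac C{N+1}\sum_{i=0}^{N-m}\E\Big[\big(W'(i)-\min_{[i,i+m]}W'\big)^4\Big]\le C\,\E\Big[\big(\min_{[0,m]}B\big)^4\Big],\]
where $B$ makes the $N+1$ steps of $W'$ in a random order. The squares of these steps sum to $1+\sum_fk_f(k_f-1)\le\tau_n^2$, and $N+1\le\tau_n^2$ by~\eqref{eq:sizes}. So Lemma~\ref{lem:bridge} applies to $\overline B(j)=B(j)+j/(N+1)$ with $K=\tau_n^2$. As $m/(N+1)\le\tau_n\sqrt{m/N}$, we get
\[\E\big[L'(m)^8\big]\le C\tau_n^4(m/N)^2.\]
This extends to $m>N/2$, because $L'(m)$ has the law of $-L'(N-m)$. By stationarity and linear interpolation,
\[\E\big[(L'(Nt)-L'(Ns))^8\big]\le C\tau_n^4|t-s|^2\qquad(s,t\in[0,1]).\]
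Kolmogorov's criterion gives both claims for $L'$. They transfer to $L$ by~\eqref{eq:rotate}, since a rotation at most doubles the modulus of continuity and the supremum norm.
\end{proof}

\subsection{Marginals of the label process}

We return to the anchored partition and separate the boundary in~\eqref{eq:sum}:
\[L(j)=\beta_0(a_0(j))+\widetilde L(j),\qquad\widetilde L(j)=\sum_{f\ge1}\beta_f(a_f(j)).\]
Lemma~\ref{lem:coding}(a) reads $\min_{[i,j]}W=\sum_f\ind{a_f(i)>0}(k_f-a_f(j))$. For $i=1$, only $f=0$ contributes, so
\begin{equation}\label{eq:a0}
a_0(j)=\varrho_n-\min_{[1,j]}W.
\end{equation}
For $1\le i\le j\le N$, we deduce the first identity below, and~\eqref{eq:beta} gives the second:
\begin{align*}
R(i,j)&:=\min_{[i,j]}W-\min_{[1,j]}W=\sum_{f\ge1}\ind{a_f(i)>0}\,(k_f-a_f(j)),\\
\Gamma(i,j)&:=\Cov\big(\widetilde L(i),\widetilde L(j)\mid\pi\big)=\sum_{f\ge1}\frac{2a_f(i)}{k_f+1}\,(k_f-a_f(j)).
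\end{align*}
We extend both functions by symmetry. The comparison between them rests on the identities
\begin{equation}\label{eq:means}
\frac1k\sum_{a=1}^k\frac{2a(k-a)}{k+1}=\frac{k-1}3=\frac23\cdot\frac1k\sum_{a=1}^k(k-a).
\end{equation}

\begin{lem}\label{lem:cov}
Let $J,J'$ be uniform on $[N]$ and independent of $\pi$, and either independent of each other or equal. Then
\[\E\big|\Gamma(J,J')-\tfrac23R(J,J')\big|\le2\Delta_n+C\sqrt{\Delta_n\tau_n}.\]
\end{lem}

\begin{proof}
Let $i\le j$ be the values of $J$ and $J'$, and let $z$ be their last common ancestor in $T$, which may be $i$ itself. The term $f$ vanishes in both sums unless $p_f$ has a child at most $i$ and a child larger than $j$. This forces $p_f$ to be $z$ or a strict ancestor of $z$. The term with $p_f=z$ contributes at most $2\Delta_n$ in absolute value to $\Gamma-\frac23R$.

Let $\mathcal A$ be the set of $f\ge1$ such that $p_f$ is a strict ancestor of $z$. For $f\in\mathcal A$, we have $a_f(i)=a_f(j)=\chi_f$, the rank amongst its siblings of the child of $p_f$ that leads to $z$. These terms contribute
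\[\Sigma=\sum_{f\in\mathcal A}g_f(\chi_f),\qquad\text{where}\quad g_f(a)=(k_f-a)\Big(\frac{2a}{k_f+1}-\frac23\Big).\]
Give names to all the vertices, at random for the leaves. Condition on who is the parent of whom and on the names of $J$ and $J'$, but not on the order of the children. This determines $\mathcal A$. Since $T$ is uniform, the orders at the different vertices are then independent and uniform, and so are the $\chi_f$'s. By~\eqref{eq:means}, the variables $g_f(\chi_f)$ are conditionally centred. As $g_f(a)^2\le2\Delta_n(k_f-a)$, we obtain
\[\E[\Sigma^2]=\E\sum_{f\in\mathcal A}g_f(\chi_f)^2\le2\Delta_n\,\E\sum_{f\in\mathcal A}(k_f-\chi_f)\le2\Delta_n\,\E[W(z)]\le C\Delta_n\tau_n,\]
by Proposition~\ref{prop:luka}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labelcv}]
Let $U_1,\dots,U_q$ be uniform on $[0,1]$, independent of each other and of the rest, and let $J_m=1+\lfloor NU_m\rfloor$. Condition on $\pi$ and on the $U_m$'s. Then $(\varepsilon_n\widetilde L(J_m))_{m\le q}$ is a sum of independent centred vectors, indexed by $f\ge1$. Recall that $\Delta_n=o(c_n)$ and $\tau_n=O(c_n)$. By Lemma~\ref{lem:cov}, its covariance for $U_m\le U_{m'}$ is
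\[\frac{3}{2c_n}\Gamma(J_m,J_{m'})=\min_{[U_m,U_{m'}]}X_{(n)}-\min_{[0,U_{m'}]}X_{(n)}+o(1),\]
where the error tends to $0$ in probability. By~\eqref{eq:beta}, the sum of the conditional fourth moments of the terms in its $m$'th coordinate is at most
\[\frac C{c_n^2}\sum_{f\ge1}\ind{a_f(J_m)>0}(k_f-a_f(J_m))^2\le\frac{C\Delta_n\max W}{c_n^2},\]
which also tends to $0$ in probability. By Lyapunov's central limit theorem, the conditional characteristic function of the vector differs by $o(1)$ in probability from that of the centred Gaussian law with this covariance. Together with Proposition~\ref{prop:luka}, this shows that
\[\big(X_{(n)},(U_m,\varepsilon_n\widetilde L(J_m))_{m\le q}\big)\cvloi\big(X^\varrho,(U_m,\widetilde Z_{U_m})_{m\le q}\big).\]

The bridge $\beta_0$ is independent of all these variables, and $\varepsilon_n\beta_0(\varrho_n\,\cdot)$ converges in distribution to $\sqrt{3\gamma}\,\bb$. By~\eqref{eq:a0}, we have $a_0(J_m)/c_n=-\min_{[0,U_m]}X_{(n)}+o(1)$. So the boundary terms $\varepsilon_n\beta_0(a_0(J_m))$ converge, jointly with the above, to $\sqrt3\,\bb^\gamma(-\underline X_{U_m})$. Adding the two parts, we see that $(\varepsilon_nL(J_m))_{m\le q}$ converges to $(Z^\varrho_{U_m})_{m\le q}$, jointly with $X_{(n)}$ and the $U_m$'s.

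Finally, $(X_{(n)},L_{(n)})$ is tight by Proposition~\ref{prop:luka} and Theorem~\ref{thm:labeltight}. For any subsequential limit $(X,Z)$, we have just shown that $(X,Z_{t_1},\dots,Z_{t_q})$ has the law of $(X^\varrho,Z^\varrho_{t_1},\dots,Z^\varrho_{t_q})$ for almost every $(t_1,\dots,t_q)$. By continuity this holds for all $(t_1,\dots,t_q)$, which identifies the limit.
\end{proof}

\subsection{An exact second moment}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Let $J$ be a uniform leaf of $T'$. Given $(\pi,\xi)$ and $I$, the vertex $v_{I+J}$ is uniform amongst those other than $x_\star$, as is $v_{\lambda(U)}$. By~\eqref{eq:rotate}, the quantity to compute is therefore $\E[L'(J)^2]$.

Name all the vertices of $T'$ at random, and write $k(w)$ for the number of children of $w$. We may take for $J$ the leaf with a fixed name. Write $p_f\prec J$ if $p_f$ is a strict ancestor of $J$. In this case $a_f(J)$ is the rank of the child of $p_f$ that leads to $J$, and it is uniform as in Lemma~\ref{lem:cov}. Otherwise $a_f(J)\in\{0,k_f\}$. So~\eqref{eq:beta} and~\eqref{eq:means} give
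\[\E[L'(J)^2]=\frac13\sum_{f=0}^r(k_f-1)\,\P(p_f\prec J).\]

By the cycle lemma, there are $(m-1)!$ plane trees on $m$ named vertices with prescribed numbers of children summing to $m-1$. Consider the trees in which $p_f,w_1,\dots,w_h,J$ is a line of descent. There are $k_fk(w_1)\cdots k(w_h)$ choices for the ranks along this line. Once they are fixed, contracting the line to one vertex is a bijection onto the plane trees on $N-h$ named vertices with prescribed numbers of children. Sum over the set $A=\{w_1,\dots,w_h\}$, which is a subset of the $N-1$ vertices other than $p_f$ and $J$, and over its $h!$ orderings:
\begin{align*}
\P(p_f\prec J)&=k_f\sum_A\frac{(\#A)!\,(N-1-\#A)!}{N!}\prod_{w\in A}k(w)\\
&=k_f\int_0^1\prod_{w\ne p_f,J}\big(1-t+k(w)t\big)\dd t=k_f\int_0^1\frac{F_n(t)}{1+(k_f-1)t}\dd t.
\end{align*}
Here we used the Beta integral $\int_0^1t^h(1-t)^{N-1-h}\dd t=h!\,(N-1-h)!/N!$, and the fact that there are $\sum_f(k_f-1)$ leaves other than $J$. Summing over $f$, then using~\eqref{eq:logF} and integrating by parts, we conclude that
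\[3\,\E[L'(J)^2]=\int_0^1\psi_n(t)F_n(t)\dd t=-\int_0^1\frac{1-t}{t}F_n'(t)\dd t=\int_0^1\frac{1-F_n(t)}{t^2}\dd t.\qedhere\]
\end{proof}

\end{document}
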